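# An invariance principle for deterministic Brownian motion from differential delay equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lei and Mackey found numerically that the deterministic equation $\dot v=-\gamma v+\sin(2\pi\beta v(t-1))$ imitates Brownian motion when $\beta$ is large. We prove a limit theorem for this equation, and more generally for every analytic periodic feedback of mean zero and every finite sum of sinusoids. The equation contains no noise, and the initial function is a constant plus a ripple that vanishes as $\beta\to\infty$. On every finite time interval, the rescaled velocity converges to the solution of a Langevin equation. The limiting white noise is independent of the initial function, and its intensity is strictly positive and given by a Green–Kubo formula. Finite-dimensional densities and all moments converge, and the limiting Gaussian is not truncated. The ripple need not be random: for most fixed ripples, a single uniformly distributed constant generates a Wiener process. Averages over infinite time at fixed $\beta$ remain an open problem.

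## I. Introduction

Since the work of Einstein and Langevin, a Brownian particle has been modeled as moving under friction and a white noise force. The white noise is postulated, and it is natural to ask whether a deterministic equation of motion can produce it. For a particle kicked by the iterates of a chaotic map, the velocity does converge to an Ornstein–Uhlenbeck process as the kicks become frequent [1,2]. In such models the force comes from a separate system whose ergodic properties are already known.

Lei and Mackey [3] proposed a model in which the particle generates its own force:

$$
\frac{dx}{dt}=v,\qquad \frac{dv}{dt}=-\gamma v+f(\beta v(t-1)),\qquad v|_{[-1,0]}=\phi . \tag{1}
$$

With $f(u)=\sin 2\pi u$ this is the Ikeda equation [4]. Their simulations showed a nearly Gaussian velocity with standard deviation $0.32/\sqrt{\beta\gamma}$, correlation function $e^{-\gamma r}$, and a crossover from ballistic to diffusive displacement. They noted that no proof was available and stated five conjectures.

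The idea that rapidly oscillating feedback acts like white noise goes back to heuristic and numerical work of Dorizzi *et al.* [5]. Later studies of (1) and related equations are also numerical [6,7]. Mackey and Tyran-Kamińska [8] describe the evolution of densities under delayed dynamics as an open problem. They suggest Wiener measure on initial functions and solve a linear example. Rigorous results on chaos in delay equations treat piecewise constant feedback [9] or establish symbolic dynamics on an invariant set, most recently for the Mackey–Glass equation [10]. To our knowledge, no limit theorem has been proved for (1).

In this paper *we prove that, as $\beta\to\infty$, the delayed force in (1) converges to Gaussian white noise over any number of delay intervals*. We also show that *the randomness of a single initial constant is enough to produce this noise*.

There are two obstacles. No fresh randomness enters after $t=0$, so the statistics of each delay interval must be derived from a force that is smooth and already determined. In addition, the starting value on each interval depends on the whole initial function, so stochastic calculus does not apply directly. We handle the first obstacle with a hypoelliptic chain of phases and the second with a local limit theorem.

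Section II introduces the chain. Section III states the limit theorem for the velocity, and Section IV treats fixed ripples and the particle position. Section V returns to the conjectures of [3], and Section VI discusses the scope of the results. The theorems are proved in the Appendix.

## II. Phase dynamics

### A. Feedback and initial functions

Let $\gamma\ge0$ and $\mathbb T=\mathbb R/\mathbb Z$. We assume that $f(u)=F(u\nu)$, where $F\not\equiv0$ is real analytic on $\mathbb T^m$, the components of $\nu\in\mathbb R^m$ are rationally independent, and

$$
\inf\{|k\cdot\nu| : \hat F(k)\neq0\}>0 . \tag{2}
$$

This class contains every nonzero analytic periodic function of mean zero and every nonzero finite sum of sinusoids. In particular it contains the sine and the quasi-periodic example $\frac12(\sin2\pi u+\sin2\sqrt2\pi u)$ of [3]. Fix $k^*$ with $\hat F(k^*)\ne0$, and put $\lambda=2\pi k^*\cdot\nu$.

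The initial function is

$$
\phi(t)=v_0+\epsilon\beta^{-1/2}B(-t),\qquad -1\le t\le0. \tag{3}
$$

Here $|v_0|\le1$, the number $\epsilon>0$ is fixed but arbitrarily small, and the *ripple* $B$ is a standard Brownian path.

For the sine, the same solutions arise from initial functions within $1/(2\beta)$ of $v_0$. To see this, take a maximal interval of monotonicity of $\sin2\pi u$ containing $\beta v_0$. Replace $\beta\phi(t)$ by the point of that interval with the same sine. Neither $\phi(0)$ nor the force changes.

### B. The chain of phases

The function $u_n(s)=\beta v(n-1+s/\beta)$ satisfies $du_n/ds=f(u_{n-1})-\gamma v$, and the friction term varies slowly in $s$. Freezing that term leads to the chain

$$
d\theta_0=\epsilon\nu\,dW,\qquad d\theta_n=\nu\,[F(\theta_{n-1})+\omega_n]\,ds\quad(n\ge1). \tag{4}
$$

Here $W$ is a Wiener process, the $\omega_n$ are constants, and the initial phases are independent and uniform on $\mathbb T^m$. Define

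$$
C_n(s;\omega)=E[F(\theta_{n-1}(0))F(\theta_{n-1}(s))],\qquad \mathcal D_n(\omega)=\int_0^\infty C_n(s;\omega)\,ds . \tag{5}
$$

**Lemma 1.** *For each $n$, $C_n$ decays exponentially in $s$, and $\mathcal D_n$ is a smooth, strictly positive function of $(\omega_1,\dots,\omega_{n-1})$.*

This is contained in Lemma 3 of the Appendix. For $n-1\le t<n$, set

$$
D(t)=\mathcal D_n(\omega),\qquad \omega_k=-\gamma v_0e^{-\gamma(t-n+k)} . \tag{6}
$$

When $v_0=0$, $D(t)$ equals the constant $D_n=\mathcal D_n(0)$ on the $n$th delay interval, and this constant does not depend on $\gamma$. For example, the sine gives $D_1=1/(4\pi^2\epsilon^2)$.

## III. Probabilistic properties

### A. The limit theorem

Define the integrated force and the velocity fluctuation by

$$
Z_\beta(t)=\beta^{1/2}\int_0^tf(\beta v(s-1))\,ds,\qquad V_\beta(t)=\beta^{1/2}\big(v(t)-v_0e^{-\gamma t}\big).
$$

**Theorem 1.** *Let $v$ solve (1) with initial function (3), and fix $T<\infty$. As $\beta\to\infty$:*

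1. *$(B,Z_\beta,V_\beta)$ converges in law in $C[0,1]\times C[0,T]^2$ to $(B,Z,V)$, where*
$$
dZ=\sqrt{2D(t)}\,dW,\qquad dV=-\gamma V\,dt+dZ,\qquad Z(0)=V(0)=0, \tag{7}
$$
*and $W$ is a standard Wiener process independent of $B$.*
2. *For $0<t_1<\dots<t_k\le T$, the law of $(V_\beta(t_1),\dots,V_\beta(t_k))$ converges in total variation.*
3. *Every moment of $\sup_{t\le T}|V_\beta(t)|$ stays bounded. Hence all joint moments of $V_\beta$ converge.*

Although $Z_\beta$ is a function of $B$, the two are independent in the limit.

### B. Dependence on $\beta$ and $\gamma$, and the correlation function

Let $\sigma^2(t)$ be the variance of $v(t)$, with $t>0$. Theorem 1 shows that $Ev(t)=v_0e^{-\gamma t}+o(\beta^{-1/2})$ and that the excess kurtosis tends to zero. It also gives

$$
\beta\sigma^2(t)\to2\int_0^te^{-2\gamma(t-s)}D(s)\,ds,\qquad \frac{\operatorname{Cov}(v(t),v(t+r))}{\sigma^2(t)}\to e^{-\gamma r}\quad(r\ge0). \tag{8}
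$$

The second limit holds for all $r$, so the correlation has no echo at multiples of the delay. For $v_0=0$ and $n-1<t\le n$, the first limit is asymptotic to $D_n/\gamma$ as $\gamma\to\infty$. Thus $\sigma\sim\sqrt{D_n/(\beta\gamma)}$, which is the form fitted in [3].

## IV. Deterministic Brownian motion

### A. Noise from a single random number

The ripple is the source of randomness in Theorem 1. We now hold it fixed and randomize only $v_0$, as was done in [3]. The normalized force is

$$
W_\beta(t)=\int_1^{1+t}(2D(s))^{-1/2}\,dZ_\beta(s),\qquad 0\le t\le T,
$$

where $D$ is computed from the solution's own $v_0$. We omit the first delay interval because, for a fixed ripple, $v_0$ only shifts the phase of the force there.

**Theorem 2.** *As $\beta\to\infty$, the following hold.*

1. *Let $v_0,v_0'\in[-1,1]$ depend on $\beta$ in any way such that $|\sin(\lambda\beta(v_0-v_0'))|\ge\delta$ for a fixed $\delta>0$. Use the same ripple for both solutions. Then $(B,W_\beta,W'_\beta)$ converges in law to three independent standard Wiener processes.*
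2. *Fix the path $B$ and let $v_0$ be uniform on $(-h,h)$, where $h=h(\beta)\in[1/\beta,1]$. Let $\pi_\beta(B)$ be the Prokhorov distance between the resulting law of $W_\beta$ and Wiener measure on $C[0,T]$. Then $\pi_\beta(B)\to0$ in probability with respect to $B$.*

Point 1 is a strong form of sensitive dependence. Two initial functions that differ by a constant of order $1/\beta$ can produce asymptotically independent forces after one delay.

The event $\|B\|_\infty\le1$ has positive probability. Point 2 therefore yields *nonrandom* ripples $B_\beta$, bounded by $1$, for which $W_\beta$ converges to a Wiener process. By continuous dependence they can be taken to be polynomials. The equation and the shape of the initial function are then both deterministic, and $v_0$ is the only random quantity.

The ripple cannot simply be deleted. Take the sine, $\epsilon=0$ and $h=1$. On $[0,1]$ we have $\dot v=(f(\beta v_0)-\gamma v_0)e^{-\gamma t}$, so integration by parts gives

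$$
|Z_\beta(2)-Z_\beta(1)|\le \frac{C\beta^{-1/2}}{|f(\beta v_0)-\gamma v_0|}.
$$

This tends to zero in probability.

### B. Mean square displacement

Take $v_0=0$ and $\gamma>0$. By Theorem 1, $\beta^{1/2}(x(t)-x(0))$ converges in law, with all moments, to the Gaussian process $X=\int_0^\cdot V=(Z-V)/\gamma$. If $n-1<t<t+r\le n$, integrating the covariance in (8) gives

$$
E[X(t+r)-X(t)]^2=\frac{2D_n}{\gamma^3}\big(\gamma r-1+e^{-\gamma r}\big)\big(1+O(e^{-2\gamma(t-n+1)})\big). \tag{9}
$$

This is ballistic for $\gamma r\ll1$ and diffusive for $\gamma r\gg1$. In the original units the diffusion constant is $\sigma^2/\gamma$, as observed in [3]. As $\gamma\to\infty$, the path $\gamma X$ converges uniformly on $[0,T]$ to $Z$, a Brownian motion with diffusion constant $D_n$ on the $n$th delay interval.

## V. Conjectures

The conjectures of [3] concern infinite time averages along one solution, with $\gamma=1$. They assert that:

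1. the mean is zero;
2. $\beta^{1/2}\sup|v|$ has a finite positive limit;
3. $\beta^{1/2}\sigma$ has a finite positive limit;
4. the kurtosis tends to $3$;
5. the law of $v/\sigma$ tends to a standard Gaussian truncated at $K_0=\lim\sup|v|/\sigma$.

With $v_0=0$, Theorem 1 proves the fixed-time ensemble versions of Conjectures 1, 3 and 4. It disproves the corresponding versions of Conjectures 2 and 5, because the limit is a full Gaussian.

In fact Conjectures 2, 3 and 5 cannot all hold in their original form. The first two make $v/\sigma$ uniformly bounded, so its limiting law has second moment $1$. A truncated standard Gaussian has second moment less than $1$. The reported value $K_0\simeq5$ is close to $(2\ln10^5)^{1/2}\simeq4.8$, the approximate maximum of a Gaussian sample of the size used in [3].

There is also a natural candidate for the constant $0.32$. Consider the noiseless chain $\dot{\tilde\theta}_k=\nu F(\tilde\theta_{k-1})$, $k\in\mathbb Z$, with independent uniform initial phases. Its displacements solve a Lipschitz equation in $\ell^\infty(\mathbb Z)$. Put $C_\infty(s)=E[F(\tilde\theta_0(0))F(\tilde\theta_0(s))]$.

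**Proposition.** *For every $\epsilon>0$ and $s\ge0$,*

$$
|C_n(s;0)-C_\infty(s)|\le2\|f\|_\infty^2\,\frac{(\|f'\|_\infty s)^{n-1}}{(n-1)!}.
$$

*Proof.* Start both chains from the same phases, and let $\delta_k=|F(\theta_k)-F(\tilde\theta_k)|$. Then $\delta_0\le2\|f\|_\infty$ and $\delta_k(s)\le\|f'\|_\infty\int_0^s\delta_{k-1}$. Iterate, and use the shift invariance in law of the infinite chain. ∎

Thus the force correlation forgets the ripple amplitude as the number of delays grows. We have not been able to exchange this limit with the integral in (5).

**Conjecture.** *For the sine, $C_\infty$ is integrable and $D_n\to\int_0^\infty C_\infty(s)\,ds>0$ for every $\epsilon>0$.*

The fit in [3] suggests that the limit is close to $0.32^2$.

## VI. Discussion and conclusions

We have derived a Langevin equation from the noise-free equation (1). This gives proofs of the Gaussian velocity, the $\beta^{-1/2}$ scaling, the exponential correlation and the displacement law, previously known from simulations. The result covers a broad class of smooth feedbacks, as Lei and Mackey expected.

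The time horizon is arbitrary but is fixed before $\beta\to\infty$, and the noise intensity can change from one delay interval to the next. We do not prove that infinite time averages exist at fixed $\beta$. Exactly constant initial functions and the step feedback of [3] are also not covered.

The proof uses the corrector method of homogenization [11], developed for degenerate diffusions in [12]. It also uses Nash's energy argument [13], a Kac–Rice type change of variables [14], and the two-copy argument for quenched limits [15]. What is new is the reduction of the delay equation to a hypoelliptic chain, and the treatment of its anticipating boundary conditions by a local limit theorem.

## Appendix: Proof of Theorems 1 and 2

We treat $J=1$ or $J=2$ solutions over $N$ delay intervals. Let $d=1+JN$. Index the coordinates of $\mathbb R^d$ by a tree with root $0$ and branches $(j,1),\dots,(j,N)$ for $j\le J$. In this Appendix $x,y,z$ denote points of $\mathbb R^d$, and $e_0$ is the unit vector of the root.

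Let $\mathbb H=(\mathbb T^m)^d$ and write $\theta\oplus x=(\theta_l+x_l\nu)_l$. A function on $\mathbb H$ is evaluated at $x\in\mathbb R^d$ through $0\oplus x$, and $\partial_l$ is differentiation along $\nu$ in the $l$th factor. Define

$$
b_0=0,\qquad b_{j,1}=F(\theta_0+c_j),\qquad b_{j,n}=F(\theta_{j,n-1})\quad(n\ge2).
$$

For $J=1$, the phase $c_1\in\mathbb T^m$ is arbitrary. For $J=2$, we require $|\sin 2\pi k^*\cdot(c_1-c_2)|\ge\delta$. In both cases $c=(c_j)$ ranges over a compact set.

Put $\Gamma=\gamma\operatorname{diag}(0,1,\dots,1)$, $\Lambda_t=e^{-t\Gamma}$ and $\rho=e^{(d-1)\gamma}$. The *free system* is

$$
dU=(\beta b(U)-\Gamma U)\,dt+\epsilon\beta^{1/2}e_0\,dW,\qquad U(0)=x,\quad 0\le t\le1, \tag{A1}
$$

with nonrandom $x$ and expectation $E_x$. The *reversed system*, marked by a check, has $(-b,-\gamma)$ in place of $(b,\gamma)$. Lemmas 2–5 are proved for all real $\gamma$, so they apply to both systems.

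Let $K_R=\{x:|x_l|\le R\beta\text{ for }l\ne0\}$. Solutions starting in $K_R$ stay in some $K_{R'}$. Constants $C,\kappa>0$ may change from line to line and may depend on $R$ and the fixed data. They never depend on $\beta\ge1$, on $c$, or on $x\in K_R$.

We use the following quantitative form of Hörmander's theorem, due to Kusuoka and Stroock [16].

*Let $d\Delta=A(\Delta)\,ds+\epsilon e_0\,dW$ with $\Delta(0)=0$, where $A$ is smooth with bounded derivatives of every positive order. Consider $\partial_0$ and its iterated brackets with $\partial_0$ and $A$ of length at most $M$. Suppose these fields $Y$ satisfy $\sum_Y(\ell\cdot Y(0))^2\ge\kappa|\ell|^2$ for all $\ell\in\mathbb R^d$. Then $\Delta(1)$ has a smooth density. The density and its gradient are bounded in terms of $d,\epsilon,M,\kappa,|A(0)|$ and the bounds on the derivatives of $A$.*

### 1. One step of the fast dynamics

**Lemma 2.** *Let $\theta\in\mathbb H$, $|\omega|\le R$, $\omega_0=0$ and $0\le\eta\le1$. Consider*

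$$
d\Delta=(b(\theta\oplus\Delta)+\omega-\eta\Gamma\Delta)\,ds+\epsilon e_0\,dW,\qquad\Delta(0)=0. \tag{A2}
$$

*The brackets span $\mathbb R^d$ at every point. Uniformly in these parameters, the density of $\Delta(1)$ is bounded and Lipschitz, and it is at least $\kappa$ on some cube of fixed side $r>0$.*

*Proof.* Let $A$ be the drift. Near a given point, let $\mathcal M$ be the module over smooth functions generated by $\partial_0$ and its iterated brackets. It is closed under brackets with itself and with $A$. It contains $\sum_j(\partial_0^kb_{j,1})\partial_{j,1}$ for every $k\ge1$.

Suppose $\ell\in\mathbb R^J$ annihilates all these coefficient vectors at the point. By analyticity and the density of the orbits of $\nu$, the function $\sum_j\ell_jF(\cdot+c_j)$ is constant. Its Fourier coefficient at $k^*$ then forces $\ell=0$. Hence each $\partial_{j,1}$ lies in $\mathcal M$.

If $\partial_{j,n}\in\mathcal M$, repeated brackets with $A$ give $(\partial_{j,n}^kb_{j,n+1})\partial_{j,n+1}\in\mathcal M$ for all $k\geq1$. By analyticity, one of these coefficients is nonzero at the point. Induction proves the spanning property.

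The brackets at the origin depend continuously on $(\theta,\omega,\eta,c)$, which ranges over a compact set. So the quoted theorem applies with uniform constants. Finally, $\Delta(1)$ lies in a fixed ball with probability at least $1/2$. The maximum of its density is therefore bounded below, and the Lipschitz bound supplies the cube. ∎

The process $U(s/\beta)-x$ solves (A2) with $\theta=0\oplus x$, $\omega=-\Gamma x/\beta$ and $\eta=1/\beta$. For $t\ge1/\beta$, the free system therefore has a density $p_t(x,y)$ that is bounded and Lipschitz in $y$, uniformly for $x\in K_R$. It is weakly continuous in $x$, and hence jointly continuous.

For a fixed path $W$, the flow of (A1) has Jacobian $\rho^{-t}$. Its inverse is the reversed flow driven by the reversed path. Thus

$$
p_t(x,y)=\rho^t\,\check p_t(y,x). \tag{A3}
$$

In particular $p_{1/\beta}$ is uniformly Lipschitz in $x$ as well. Using the cube from Lemma 2, we obtain $r'>0$ such that

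$$
\int p_{1/\beta}(x,y)\,p_{1/\beta}(x',y)\,dy\ge\kappa\qquad(x\in K_R,\ |x-x'|\le r'). \tag{A4}
$$

### 2. The corrector

For $\eta=0$, the process $\theta(s)=\theta\oplus\Delta(s)$ has semigroup $P_s$ and generator $L_\omega=\frac12\epsilon^2\partial_0^2+\sum_l(b_l+\omega_l)\partial_l$.

**Lemma 3.** *Let $g$ be a component of $b$ or a nonconstant character of $\mathbb H$. Then $P_sg$ decays exponentially, and $\chi_g=\int_0^\infty P_sg\,ds$ solves $L_\omega\chi_g=-g$. This function is smooth in $(\theta,\omega)$, with derivatives bounded and continuous in $c$ for $|\omega|\le R$.*

*Put $\chi=\chi_b$, $\psi=\epsilon(e_0+\partial_0\chi)$ and*

$$
\mathcal A(\omega)=\tfrac12\int_{\mathbb H}\psi\psi^{\mathsf T}\,d\theta .
$$

*Then $\mathcal A$ is positive definite and $\check{\mathcal A}(-\omega)=\mathcal A(\omega)$. Its diagonal entries are $\epsilon^2/2$ and $\mathcal D_n(\omega_{j,1},\dots,\omega_{j,n-1})$. All off-diagonal entries vanish, except possibly those joining $(1,1)$ and $(2,1)$.*

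*Proof. Decay.* Suppose $g=e^{2\pi ik\cdot\theta_l}g_0$ with $k\ne0$, where $g_0$ depends neither on $\theta_l$ nor on the phases of the descendants of $l$. Every nonconstant character has this form. The displacement of each coordinate depends only on its ancestors, so $P_sg$ has the same form.

Subtract $\kappa$ times the indicator of the cube from the density of $\Delta(1)$, and integrate over the cube first in coordinate $l$. This gives

$$
\|P_1g\|_\infty\le\Big[1-\kappa r^d\Big(1-\Big|\frac{\sin(\pi r\,k\cdot\nu)}{\pi r\,k\cdot\nu}\Big|\Big)\Big]\|g\|_\infty .
$$

Iteration proves exponential decay. By (2), the rate is uniform over the absolutely convergent Fourier series of $b$.

*Smoothness.* By induction along the tree, every derivative of $\Delta(s)$ in $(\theta,\omega)$ is bounded by a nonrandom polynomial in $s$. The same is then true of $P_sg$. The interpolation inequality $\|u\|_{C^k}^2\le C\|u\|_\infty\|u\|_{C^{2k}}$, applied on $\mathbb H$ times a cube of values of $\omega$, shows that all derivatives of $P_sg$ decay exponentially. The assertions about $\chi_g$ follow.

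*Entries of $\mathcal A$.* For fixed $W$, the map $\theta\mapsto\theta(s)$ translates each coordinate by an amount depending only on its ancestors. It therefore preserves Haar measure. Itô's formula gives

$$
\Delta(s)-\omega s=\int_0^s\psi\,dW+\chi(\theta(0))-\chi(\theta(s)).
$$

Hence $2\mathcal A=\lim_{s\to\infty}s^{-1}\operatorname{Cov}\Delta(s)$ when $\theta(0)$ has Haar measure. This gives the diagonal entries by (5). Time reversal replaces $(b,\omega,\Delta)$ by $(-b,-\omega,-\Delta)$, which gives the identity for $\check{\mathcal A}$.

For $l\ne0$, averaging $\Delta_l(s)-\omega_ls$ over the initial phase of the parent of $l$ gives zero. The displacement $\Delta_{l'}$ depends on that phase only if $l'$ is a strict descendant of that parent. Applying this to both indices shows that distinct coordinates are uncorrelated unless they have the same parent.

*Positivity.* Suppose $\ell\cdot\psi\equiv0$. The function $H(x)=\ell\cdot(x+\chi(x))$ then satisfies $\partial_0H=0$ and $(b+\omega)\cdot\nabla H=\ell\cdot\omega$. Both right sides are constant, so all the brackets annihilate $H$. By Lemma 2, $H$ is constant. Since $\chi$ is bounded, $\ell=0$. ∎

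### 3. The invariance principle for the free system

Define

$$
S(t)=\beta^{-1/2}\Big(U(t)-U(0)+\int_0^t\Gamma U\,ds\Big)=\beta^{1/2}\int_0^tb(U)\,ds+\epsilon e_0W(t),
$$

$$
\Xi(t)=\beta^{-1/2}\big(U(t)-\Lambda_tU(0)\big)=\int_0^t\Lambda_{t-s}\,dS(s).
$$

**Lemma 4.** *For $x\in K_R$ and every $k\ge1$, we have $E_x|S(t)-S(s)|^{2k}\le C_k|t-s|^k$ and $E_x|\Xi(t)|^{2k}\le C_k$. Suppose that, as $\beta\to\infty$,*

$$
c\text{ converges and }-\Gamma x/\beta\to\omega^0. \tag{A5}
$$

*Then $S$ converges in law to the continuous centered Gaussian process with independent increments and covariance rate $2\mathcal A(\Lambda_t\omega^0)$.*

*Proof.* Put $\omega(t)=-\Gamma U(t)/\beta$. Both $\omega$ and $\dot\omega=-\Gamma(b+\omega)$ are bounded. Itô's formula for $\chi(U(t),\omega(t))$ gives

$$
S(t)=\int_0^t\psi(U,\omega)\,dW+O(\beta^{-1/2}),
$$

with a nonrandom bound on the error. The Burkholder inequality proves the increment estimate for $|t-s|\ge1/\beta$. For shorter intervals it follows from $\beta^{1/2}|t-s|\le|t-s|^{1/2}$. Integration by parts then gives the bound for $\Xi$.

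Up to an arbitrarily small uniform error, $\psi\psi^{\mathsf T}-2\mathcal A(\omega)$ is a finite sum of terms $a(\omega)g(\theta)$, with $a$ smooth and $g$ a nonconstant character. Itô's formula for $a\chi_g$ shows that the time integral of each term is $O(\beta^{-1/2})$ in $L^2$. Also $\omega(t)=\Lambda_t\omega(0)-\beta^{-1/2}\Gamma\Xi(t)$.

The quadratic covariation of the martingale therefore converges in probability to $\int_0^t2\mathcal A(\Lambda_s\omega^0)\,ds$. A continuous martingale with this property converges to the stated Gaussian process [17, Theorem 7.1.4]. ∎

### 4. The local limit theorem

Let $\mathcal N_{s,t}$ be the centered Gaussian density with covariance

$$
\int_s^t\Lambda_{t-u}\,2\mathcal A(\Lambda_u\omega^0)\,\Lambda_{t-u}\,du .
$$

**Lemma 5.** *Fix $t\in(0,1]$. For $x,y\in K_R$, put $\xi=\beta^{-1/2}(y-\Lambda_tx)$. For large $\beta$,*

$$
\beta^{d/2}p_t(x,y)\le C(1+|\xi|)^{-d-1}. \tag{A6}
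$$

*If (A5) holds and $\xi\to\xi^0$, then $\beta^{d/2}p_t(x,y)\to\mathcal N_{0,t}(\xi^0)$.*

*Proof. Energy inequality.* Write $p=p_{1/\beta}$ and $q_k=p_{k/\beta}(x,\cdot)$ for $1\le k\le\beta$. By (A3), $\int p(z,y)\,dz=\rho^{1/\beta}$. Expanding the square gives

$$
\rho^{1/\beta}\|q_k\|_2^2-\|q_{k+1}\|_2^2=\frac12\iiint p(z,y)\,p(z',y)\,[q_k(z)-q_k(z')]^2\,dy\,dz\,dz' .
$$

The functions $q_k$ are supported in some $K_{R'}$. By (A4) and Plancherel's identity, the right side is at least $\kappa\,\mathcal E(q_k)$, where

$$
\mathcal E(q)=\int\min(1,|\zeta|^2)\,|\hat q(\zeta)|^2\,d\zeta .
$$

Thus $\mu_k=\rho^{-k/\beta}\|q_k\|_2^2$ satisfies

$$
\mu_k-\mu_{k+1}\ge\kappa\,\mathcal E(q_k),\qquad \mu_1\le C. \tag{A7}
$$

Since $|\hat q_k|\le1$, for $0<\zeta_0\le1$ we have $\mathcal E(q_k)\ge\zeta_0^2(\|\hat q_k\|_2^2-C\zeta_0^d)$. Take $\zeta_0$ to be a small multiple of $\mu_k^{1/d}$. Then $\mu_k-\mu_{k+1}\ge\kappa\mu_k^{1+2/d}$, and so $\mu_k\le Ck^{-d/2}$.

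By Jensen's inequality, a remaining fraction of a step increases the $L^2$ norm by at most a constant factor. Therefore

$$
\|p_s(x,\cdot)\|_2^2\le C(\beta s)^{-d/2}\qquad(1/\beta\le s\le1). \tag{A8}
$$

*Upper bound.* Apply (A8) to both systems. With (A3), the Chapman–Kolmogorov identity and the Cauchy–Schwarz inequality, it gives $p_{t/2}\le C\beta^{-d/2}$ on $K_{R'}\times K_{R'}$.

Now write $p_t(x,y)=\int p_{t/2}(x,z)p_{t/2}(z,y)\,dz$. For each $z$, at least one of $|z-\Lambda_{t/2}x|$ and $|z-\Lambda_{-t/2}y|$ is at least $\kappa\beta^{1/2}|\xi|$. In each of these two regions, bound one factor by its supremum. Integrate the other using the moment bounds for $\Xi$ or $\check\Xi$. This proves (A6).

*Convergence.* Summing (A7), we find $s=k/\beta\in[t/3,2t/3]$ with $\mathcal E(q_k)\le C\beta^{-1-d/2}$. Pass to a subsequence along which $s\to s_0$. With $z=\Lambda_sx+\beta^{1/2}w$, set

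$$
Q(w)=\beta^{d/2}p_s(x,z),\qquad \tilde Q(w)=\beta^{d/2}p_{t-s}(z,y).
$$

Then $\beta^{d/2}p_t(x,y)=\int Q\tilde Q\,dw$. The choice of $s$ gives

$$
\int\min(\beta,|\zeta|^2)\,|\hat Q(\zeta)|^2\,d\zeta\le C.
$$

By Lemma 4, $\hat Q$ converges pointwise and boundedly to $\hat{\mathcal N}_{0,s_0}$. The last estimate controls its high frequencies, so $Q\to\mathcal N_{0,s_0}$ strongly in $L^2$.

By (A3), $\tilde Q$ is $\rho^{t-s}$ times the density of $\Lambda_{s-t}\xi+\check\Xi(t-s)$, where the reversed system starts at $y$. It is bounded in $L^2$ by (A8). The frozen drift of that system at time $u$ tends to $-\Lambda_{t-u}\omega^0$. Lemma 4 and the identity $\check{\mathcal A}(-\omega)=\mathcal A(\omega)$ show that $\Lambda_{t-s}\check\Xi(t-s)$ has limiting density $\mathcal N_{s_0,t}$. Since $\det\Lambda_{t-s}=\rho^{s-t}$,

$$
\tilde Q(w)\rightharpoonup\mathcal N_{s_0,t}(\xi^0-\Lambda_{t-s_0}w)\quad\text{weakly in }L^2 .
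$$

Pairing the strong and weak limits gives $\mathcal N_{0,t}(\xi^0)$. This value does not depend on the subsequence. ∎

### 5. Joining the delay intervals

Let $v^j$ solve (1) and (3) with constants $v_0^j$ and a common ripple. Put

$$
U_0(t)=\epsilon\beta^{1/2}B(1-t),\qquad U_{j,n}(t)=\beta v^j(t+n-1),\qquad c_j=\beta v_0^j\nu .
$$

Path by path, $U$ satisfies the differential equation in (A1) with $W(t)=B(1-t)-B(1)$. Its starting point, however, depends on the whole of $W$.

For $a\in\mathbb R^d$, define the affine maps $x(a)$ and $y(a)$ by

$$
x_0=a_0,\quad x_{j,1}=\beta v_0^j,\quad x_{j,n}=a_{j,n-1}\ (n\ge2);\qquad y_0=0,\quad y_{j,n}=a_{j,n}.
$$

Then $U(0)=x(a^*)$ and $U(1)=y(a^*)$, where $a_0^*=U_0(0)$ and $a^*_{j,n}=U_{j,n}(1)$. We write $E$ for expectation under this delay dynamics.

**Lemma 6.** *For $\tau\le1-1/\beta$ and measurable $G\ge0$,*

$$
E\,G(a^*,U|_{[0,\tau]})=\int_{\mathbb R^d}E_{x(a)}\big[G(a,U|_{[0,\tau]})\,p_{1-\tau}(U(\tau),y(a))\big]\,da. \tag{A9}
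$$

*The same formula holds for $U(1-\cdot)$, using the reversed system, with $x(a)$ and $y(a)$ interchanged and an additional factor $\rho$.*

*Proof.* Fix $W$, and let $U^a$ be the free solution starting at $x(a)$. Put $\Psi(a)=U^a(1)-y(a)$. Then $\Psi_0=a_0+\epsilon\beta^{1/2}W(1)$, while $\Psi_{j,n}$ equals $-a_{j,n}$ plus a smooth function of the ancestor coordinates of $a$. Thus $\Psi$ is a volume preserving diffeomorphism whose only zero is $a^*$.

Let $G$ be bounded and continuous, with compact support in $a$. Let $\varphi_n$ be an approximate identity. By a change of variables,

$$
\int G(a,U^a|_{[0,\tau]})\,\varphi_n(\Psi(a))\,da\longrightarrow G(a^*,U|_{[0,\tau]})
$$

boundedly. Take expectations and use the Markov property at time $\tau$ for each fixed $a$. Since $p_{1-\tau}$ is bounded and continuous on the relevant set, the left side converges to the right side of (A9). Such functions $G$ determine the two measures, which proves (A9).

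For the reversed system, the corresponding map is triangular with diagonal entries $-1,e^\gamma,\dots,e^\gamma$. This accounts for the factor $\rho$. ∎

### 6. Proof of Theorem 1 and of Point 1 of Theorem 2

Take an integer $N\ge T+1$, with $J=1$ for Theorem 1 and $J=2$ for Theorem 2. It is enough to argue along subsequences on which the $v_0^j$ and $c$ converge. Set

$$
\bar U_0=0,\quad \bar U_{j,n}(t)=\beta v_0^je^{-\gamma(t+n-1)},\quad \omega^0=-\lim\Gamma\bar U(0)/\beta,
$$

$$
Y_\beta=\beta^{-1/2}(U-\bar U),\qquad\alpha^*=\beta^{-1/2}(a^*-\bar U(1)).
$$

Then $Y_{\beta,j,n}(t)=V^j_\beta(t+n-1)$ and $S_{j,n}(t)=Z_\beta^j(t+n-1)-Z^j_\beta(n-1)$. If $x^0,y^0$ denote the linear parts of $x(a),y(a)$, then $Y_\beta$ solves

$$
dY=-\Gamma Y\,dt+dS,\qquad Y(0)=x^0(\alpha^*),\quad Y(1)=y^0(\alpha^*). \tag{A10}
$$

This triangular problem determines $(\alpha^*,Y)$ as a continuous linear function of $S$. Conversely, $S$ is a continuous linear function of $Y$.

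*Densities.* Fix $0=t_0<t_1<\dots<t_{k+1}=1$. By Lemma 6, the joint density of $(\alpha^*,Y_\beta(t_1),\dots,Y_\beta(t_k))$ is a product of $k+1$ kernels $\beta^{d/2}p_{t_{n+1}-t_n}$. By Lemma 5, its value at $(\alpha,w_1,\dots,w_k)$ converges to

$$
\prod_{n=0}^k\mathcal N_{t_n,t_{n+1}}\big(w_{n+1}-\Lambda_{t_{n+1}-t_n}w_n\big),\qquad w_0=x^0(\alpha),\quad w_{k+1}=y^0(\alpha).
$$

The proof of Lemma 6 also applies to (A10) when $S$ is the Gaussian process of Lemma 4. It identifies this product as the joint probability density for that problem. Scheffé's lemma now gives convergence in total variation.

*Tightness and moments.* We have $|v^j(t)|\le1+N\|f\|_\infty$ on $[0,N]$, so $a^*\in K_R$ for a fixed $R$. We may therefore restrict the integral in (A9) to $K_R$.

Take $\tau=2/3$, and write $U(2/3)=\Lambda_{2/3}x(a)+\beta^{1/2}\Xi(2/3)$. By (A6),

$$
p_{1/3}(U(2/3),y(a))\le \frac{C\beta^{-d/2}\,(1+|\Xi(2/3)|)^{d+1}}{\big(1+\beta^{-1/2}|y(a)-\Lambda_1x(a)|\big)^{d+1}}.
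$$

The affine map $a\mapsto y(a)-\Lambda_1x(a)$ has determinant $\pm1$. Hence (A9), the Cauchy–Schwarz inequality and Lemma 4 give

$$
E|S(t)-S(s)|^{2k}\le C_k|t-s|^k
$$

for $s,t\in[0,2/3]$. The reversed formula gives the same estimate on $[1/3,1]$, and so it holds on $[0,1]$.

Kolmogorov's criterion now gives tightness and bounds on all moments of $\sup|S|$. By (A10), the same holds for $Y_\beta$. Together with the convergence of densities, this proves convergence in law of $(S,Y_\beta)$ to the Gaussian solution of (A10).

*Identification.* For $J=1$, Lemma 3 shows that the limiting components of $S$ are independent. The component $S_0$ determines $B$. The component $S_{1,n}$ has variance rate $2D(t+n-1)$, by (6). Concatenating the latter components gives (7) and completes the proof of Theorem 1.

For $J=2$, the limits of $S_0$ and of all $S_{j,n}$ with $n\ge2$ are independent, and their laws do not depend on $c$. By Lemma 1, $D^{-1/2}$ is smooth in $(t,v_0)$ on each delay interval. Integration by parts then shows that $W_\beta$ depends continuously on $(v_0,Z_\beta)$. This proves Point 1 of Theorem 2. ∎

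### 7. Proof of Point 2 of Theorem 2

Let $G$ be bounded and continuous on $C[0,T]$, and put $H(v_0,B)=G(W_\beta)-EG(W)$, where $W$ is a standard Wiener process. Brackets will denote averages over independent uniform $v_0,v_0'\in(-h,h)$. Then

$$
E\,\langle H(v_0,B)\rangle^2=\big\langle E[H(v_0,B)H(v_0',B)]\big\rangle .
$$

Point 1 allows arbitrary dependence of $v_0,v_0'$ on $\beta$. The inner expectation therefore tends to zero uniformly over pairs with $|\sin(\lambda\beta(v_0-v_0'))|\ge\delta$. Since $\beta h\ge1$, the remaining pairs have probability at most $C\delta$.

Letting $\beta\to\infty$ and then $\delta\to0$ shows that $\langle H\rangle\to0$ in $L^2$ with respect to $B$. Countably many functions $G$ determine weak convergence on $C[0,T]$, so $\pi_\beta(B)\to0$ in probability. ∎
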